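\documentclass[11pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Ring oscillators have a unique stable limit cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We determine the stable oscillations of the standard model of a ring oscillator. The model consists of $n\geq 3$ identical units $\dot x_j=-x_j+c\tanh x_{j-1}$, closed into a negative feedback loop with total delay $\tau\geq 0$. The Poincar\'e--Bendixson theorem for cyclic systems provides periodic orbits once the equilibrium is unstable, but it does not count them. We prove that, for every $n\geq3$, every delay, and every gain above the Hopf threshold, there is exactly one slowly oscillating periodic orbit. It is hyperbolic, it attracts all nonzero slowly oscillating states, and every other periodic orbit is unstable. Its amplitude and period increase strictly with the delay. At and below the threshold there are no periodic orbits.
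\end{abstract}

\section{Introduction}

The ring oscillator
\begin{align}\label{inverters}
 \dot v_j(t)=-v_j(t)-\tanh\bigl(c\,v_{j-1}(t-\tau_j)\bigr),\qquad j \bmod n,\quad n\text{ odd},
\end{align}
describes a loop of identical inverters, a basic clock circuit of digital electronics; see \cite{GAS10}. Here $v_j$ is the output voltage of the $j$th inverter, $c>0$ is the gain, and $\tau_j\geq0$ is a transmission delay. The same equations govern a ring of Hopfield neurons \cite{Hop84}. In the variables $x_j(t):=(-1)^jc\,v_j(t+\tau_2+\dots+\tau_j)$, only the total delay $\tau=\tau_1+\dots+\tau_n$ remains, and \eqref{inverters} becomes
\begin{align}\label{ring}
\begin{split}
 \dot x_1(t)&=-x_1(t)-g(x_n(t-\tau)),\\
 \dot x_j(t)&=-x_j(t)+g(x_{j-1}(t)),\qquad j=2,\dots,n,
\end{split}
\qquad g(\xi):=c\tanh\xi .
\end{align}
We study \eqref{ring} for both parities of $n$. All solutions are bounded and the origin is the only equilibrium.

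A clock should settle on one waveform, with one frequency. For \eqref{ring}, the existence of oscillations is well understood. Periodic orbits of negative feedback loops go back to Hastings, Tyson, and Webster \cite{HTW77}. Moreover, \eqref{ring} is a \emph{monotone cyclic feedback system}, so that it obeys the Poincar\'e--Bendixson theorems of Mallet-Paret and Smith \cite{MPSm90} and of Mallet-Paret and Sell \cite{MPSe96a,MPSe96b}. Ivanov and Lani-Wayda \cite{ILW24} show that the leading unstable manifold of the equilibrium is bounded by a periodic orbit. None of these results excludes several nested limit cycles, alternately stable and unstable.

More is known in special cases. For $\tau=0$, Ge, Arcak, and Salama \cite{GAS10} characterize the global stability of the origin. If $\tau=0$ and $g$ is a step function, then the return map is explicit and the stable cycle is unique \cite{GP78}. For a single unit, $n=1$, Cao \cite{Cao96} proved that the slowly oscillating periodic solution is unique; see also \cite{Nus79,KW01}. Yi, Chen, and Wu \cite{YCW10} and Garab and Krisztin \cite{GK11} carry scalar uniqueness over to rapidly oscillating solutions of rings, and Garab \cite{Gar13} treats piecewise linear feedback. As we explain in Section \ref{Sec2}, the scalar theory does not suffice for the slow oscillations of a ring, which are the only ones that can be stable. To our knowledge, their uniqueness has been open even for $n=3$ and $\tau=0$. For a closely related ring of three neurons, the recent work \cite{BGP26} proves existence and supports uniqueness numerically.

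The purpose of this article is to prove uniqueness for all $n\geq3$, $c>0$, and $\tau\geq0$. We treat all delays at once. For a fixed gain, every periodic orbit of every ring is a rotating wave whose profile solves one scalar equation. By the theorems of Cao \cite{Cao96} and L\'opez-Nieto \cite{LN25}, these profiles form a single curve, parametrized by the amplitude. Each profile is a slow oscillation of the ring for at most one delay, and we show that this delay increases strictly along the curve.

Section \ref{Sec2} states the results, Theorems \ref{thm1}--\ref{thm3}. Section \ref{Sec3} constructs the curve of rotating waves. In Section \ref{Sec4}, we derive the theorems from a transversality lemma, which we prove in Section \ref{Sec5}. That proof needs a lower bound on the amplitude and a weighted inequality for the profile. They occupy Sections \ref{Sec6} and \ref{Sec7}.

\section{Main results}\label{Sec2}

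The state of \eqref{ring} at time $t$ is the ordered list
\begin{align}\label{state}
 x_1(t),\ \dots,\ x_{n-1}(t),\ x_n(t-\vartheta),\qquad 0\leq\vartheta\leq\tau,
\end{align}
an element of $\mathbb R^{n-1}\times C^0([0,\tau],\mathbb R)$. We call a state \emph{slow} if the list \eqref{state} changes sign at most once. The slow states form a closed, forward invariant cone with nonempty interior \cite{MPSm90,MPSe96a}. A solution is slow if all its states are. Periodic solutions are always understood to be nonconstant.

For $n\geq 3$, the origin loses stability at the \emph{critical gain}
\begin{align}\label{threshold}
 c_*:=\sqrt{1+\omega_*^2},\qquad\text{where }\omega_*>0\text{ solves}\quad n\arctan\omega_*+\tau\omega_*=\pi .
\end{align}

\begin{theorem}[Uniqueness]\label{thm1}
Let $n\geq3$ and $\tau\geq0$. If $c\leq c_*$, then the ring \eqref{ring} has no periodic orbit. If $c>c_*$, then it has exactly one slow periodic orbit $\Gamma$.
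\end{theorem}

Long rings and rings with large delay can have further, rapidly oscillating, periodic orbits. They do not compete with $\Gamma$ as attractors.

\begin{theorem}[Stability]\label{thm2}
Let $n\geq3$, $\tau\geq0$, and $c>c_*$. Then $\Gamma$ is hyperbolic and exponentially orbitally stable, and it is the $\omega$-limit set of every nonzero slow state. Every other periodic orbit of \eqref{ring} has at least two Floquet multipliers outside the unit circle.
\end{theorem}

The third theorem describes $\Gamma$ and its response to the delay.

\begin{theorem}[Tuning by the delay]\label{thm3}
Under the assumptions of Theorem \ref{thm2}, let $2h$ be the minimal period of $\Gamma$. Then $h>\tau$ and the solutions on $\Gamma$ satisfy
\begin{align}
 x_j(t+h)=-x_j(t),\qquad x_{j}(t)=x_n\Bigl(t+(n-j)\frac{h-\tau}{n}\Bigr),\qquad j=1,\dots,n .
\end{align}
For fixed $n$ and $c$, the period $2h$ and the amplitude $\max_t x_n(t)$ are continuously differentiable functions of $\tau$ with positive derivatives.
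\end{theorem}

\begin{example}
Let $\tau=0$, so that $c_*=1/\cos(\pi/n)$. For the three-stage oscillator, $c_*=2$. By Lemmas \ref{lem-rot} and \ref{lem-shape} below, a periodic orbit that is not slow requires an odd integer $k$ with $3\leq k<n/2$. Hence, for $3\leq n\leq6$ and every $c>c_*$, the orbit $\Gamma$ is the only periodic orbit in $\mathbb R^n$.
\end{example}

\paragraph{Conclusion and discussion}
Theorems \ref{thm1} and \ref{thm2} show that the cycle born in the Hopf bifurcation at $c_*$ persists for all larger gains. It never bifurcates, and no second stable cycle appears. We add three comments on the proof.

\begin{enumerate}
\item On any periodic orbit, each unit repeats the motion of its predecessor with a lag $s$, and $\tau=kh-ns$ for an odd integer $k$. The slow orbits are those with $k=1$. The scalar theory \cite{Cao96,GK11} shows that $h-s$ and $h$ grow together along the curve of profiles. This makes
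\begin{align*}
 kh-ns=(k-n)h+n(h-s)
\end{align*}
monotone for $k\geq n$. For $k=1$ the two terms compete, and an estimate is needed to decide between them.

\item We express the derivative of $h-ns$ through a solution $\psi$ of the adjoint equation, and find its sign from the position of the zeros of $\psi$. Zeros of adjoint solutions are used to prove a different transversality property in \cite[Section 7]{LN25}. We test $\psi$ against the derivative of the equation under the scaling $x\mapsto\lambda x$. This is the infinitesimal form of the comparison with scaled orbits in \cite{Nus79,Cao96,KW01}.

\item Signs alone leave one position of the zero of $\psi$ undecided. There we use that $e^{-t}\psi(t)$ is monotone, together with the weighted inequality of Lemma \ref{lem-weight}. The decimal constants in its proof are values of elementary functions at a few points. No differential equation is solved numerically.
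\end{enumerate}

\paragraph{Further investigations}
\begin{enumerate}
\item[(i)] Our transversality argument uses $n\geq3$ through the amplitude bound of Lemma \ref{lem-amp}. We do not settle the case $n=2$, and we do not count the unstable orbits with $1<k<n$.
\item[(ii)] The estimates of Section \ref{Sec7} are specific to $\tanh$. We expect the theorems to hold whenever $g$ is odd, bounded, and increasing, and $\xi g'(\xi)/g(\xi)$ decreases for $\xi>0$. Rings of unequal units also remain open.
\end{enumerate}

\section{Rotating waves}\label{Sec3}

In Proposition \ref{prop-known} and Lemma \ref{lem-rot}, we also admit $n=1$ with $\tau>0$. We extend the index of any solution of \eqref{ring}, or of its linearization, to $j\in\mathbb Z$ by $x_{j-n}(t):=-x_j(t-\tau)$. Then $\dot x_j=-x_j+g(x_{j-1})$ for all $j$.

\begin{proposition}[Mallet-Paret, Sell, and Smith]\label{prop-known}
\leavevmode
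\begin{enumerate}
\item The $\omega$-limit set of a solution of \eqref{ring} is a periodic orbit, or else every solution in it tends to zero as $t\to\infty$.
\item For a periodic solution and any $j$, the map $t\mapsto(x_j(t),\dot x_j(t))$ traces a regular Jordan curve once per minimal period. The function $\dot x_j$ has exactly two zeros per minimal period, and both are simple. For fixed $j$, distinct periodic orbits have disjoint curves.
\item Consider a linear system $\dot y_j=-y_j+b_j(t)y_{j-1}$, $j=1,\dots,n$, with $y_0(t)=-y_n(t-\tau)$ and continuous coefficients $b_j>0$ of a common period. Order its Floquet multipliers $\mu_1,\mu_2,\dots$ by decreasing modulus, with multiplicity. Then $|\mu_2|>|\mu_3|$. All nonzero solutions in the real two-dimensional generalized eigenspace $\mathcal G$ of $\mu_1,\mu_2$ are slow, and their components have only simple zeros. No nonzero real Floquet solution of another multiplier is slow.
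\end{enumerate}
\end{proposition}

For $\tau>0$, see \cite[Theorems 2.1, 2.2, and 3.1]{MPSe96a} and \cite[Theorem 2.1, Lemma 5.7, and Theorem 7.1]{MPSe96b}. For $\tau=0$, see \cite[Main Theorem, Section 2, and Proposition 3.2]{MPSm90}. The next lemma is the reduction to a scalar equation used in \cite{YCW10,GK11}. We include a proof that covers all periodic orbits.

\begin{lemma}\label{lem-rot}
Consider a periodic solution of \eqref{ring} with minimal period $2h$. Then there exist $s\in(0,h)$ and an odd integer $k\geq1$ such that
\begin{align}\label{rot}
 x_j(t+h)=-x_j(t),\qquad x_{j-1}(t)=x_j(t+s),\qquad \tau=kh-ns .
\end{align}
The solution is slow if and only if $k=1$, and the same holds for its time derivative.
\end{lemma}

\begin{proof}
We have $x_j(t)=\int_0^\infty e^{-\sigma}g(x_{j-1}(t-\sigma))\dd\sigma$. If one component did not change sign, then all later ones would share that sign, contrary to $x_{j+n}(t)=-x_j(t+\tau)$. Hence every curve $(x_j,\dot x_j)$ surrounds the origin. The curve of the solution $-x$ encloses the same area, so the two curves meet. By Proposition \ref{prop-known}, $-x$ is a time shift of $x$, and the shift must be $h$.

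The family $(x_{j-1})_j$ also solves \eqref{ring}. If its orbit differs from that of $(x_j)_j$, then the curves of $x_j$ and $x_{j-1}$ are strictly nested for every $j$. The outer curve has the larger maximum of both $x$ and $x+\dot x$. Since $x_j+\dot x_j=g(x_{j-1})$, the amplitudes of $x_{j-1},x_{j-2}$ are ordered in the same way as those of $x_j,x_{j-1}$. Thus the amplitudes are strictly monotone in $j$. This is impossible because they are $n$-periodic in $j$. Therefore $x_{j-1}(t)=x_j(t+s)$ for some $s\in[0,2h)$.

At an upward zero of $x_j$ we have $g(x_j(t+s))=\dot x_j(t)>0$, so $0<s<h$. The identity $x_n(t+ns)=-x_n(t-\tau)$ gives $ns+\tau=kh$ with $k$ odd. Finally, put $x_0(t)$ in front of the list \eqref{state}. The longer list samples $x_n$ over an interval of length $kh$, with gaps shorter than $h$. For all $t$ outside a discrete set it has exactly $k$ sign changes, so \eqref{state} has $k$ or $k-1$. The same count applies to $\dot x$.
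\end{proof}

From now on, $x$ without an index denotes a scalar function. A \emph{wave} is a triple $(x,h,s)$ with $0<s<h$ such that
\begin{align}\label{wave}
 \dot x(t)=-x(t)+g(x(t+s)),\qquad x(t+h)=-x(t),
\end{align}
and $\dot x$ has exactly one zero in $[0,h)$, which is simple. Its \emph{amplitude} is $A:=\max x$. By Lemma \ref{lem-rot}, the slow periodic orbits of \eqref{ring} correspond bijectively to the waves with $h-ns=\tau$, up to time shifts. We write
\begin{align}
 u(t):=x(t+s),\qquad w:=g(u),\qquad \gamma(\xi):=\frac{\xi g'(\xi)}{g(\xi)}=\frac{2\xi}{\sinh2\xi}.
\end{align}
Thus $\dot x=w-x$, and $\gamma(\xi)$ decreases strictly from $1$ to $0$ as $|\xi|$ grows. A wave is \emph{normalized} if $u>0$ on $(0,h)$. In that case, $m\in(0,h)$ denotes the time of the maximum of $u$. Then $x$ is maximal at $m+s$, where $w=A>0$. In particular, $m+s<h$.

\begin{lemma}[Shape]\label{lem-shape}
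For every wave, $\log|w|$ is concave and $x/w$ is nondecreasing between consecutive zeros of $w$. Moreover, $s<h/2$.
\end{lemma}

\begin{proof}
Normalize the wave and set $\ell:=\dot x/x$, an $h$-periodic function. On $(s,h+s)$, it runs from $+\infty$ to $-\infty$ and decreases near both ends. It changes sign only at $m+s$, and $1+\ell=w/x$ changes sign only at $h$.

Suppose that $\ell$ is not nonincreasing. Then $\ell(t_2)-\ell(t_1)$, with $s<t_1<t_2<h+s$, attains a positive maximum $\Delta$. The points $t_1,t_2$ lie strictly on one side of $m+s$ and strictly on one side of $h$. They are critical points of $w/x$, so
\begin{align}
 \ell(t_i)=\frac{\dot w(t_i)}{w(t_i)}=\gamma_i\,\ell(t_i+s),\qquad \gamma_i:=\gamma(u(t_i))\in(0,1).
\end{align}
If both $\ell(t_i)$ are positive, then $|u|$ increases from $t_1$ to $t_2$ and $\gamma_2\leq\gamma_1$. If both are negative, then $\gamma_2\geq\gamma_1$. In either case $\ell(t_2+s)-\ell(t_1+s)\geq\Delta/\gamma_1>\Delta$. Since $x$ has no zero between $t_1+s$ and $t_2+s$, this contradicts the choice of $\Delta$. Hence $\ell$ is nonincreasing. The first two claims follow from $\dot w/w=\gamma(u)\,\ell(\cdot+s)$ and $x/w=1/(1+\ell)$.

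Now let $v:=g(x)$ and $R(\sigma):=\int_0^hv(t)v(t+\sigma)\dd t$. Since $\dot v/v$ is $h$-periodic and nonincreasing between zeros of $v$, we have $v(t)\dot v(t+\sigma)\leq\dot v(t)v(t+\sigma)$ for $0<\sigma<h$. Thus $R$ is nonincreasing on $[0,h]$. Also $R(h-\sigma)=-R(\sigma)$, so $R\leq0$ on $[h/2,h]$. On the other hand,
\begin{align}\label{energy}
 R(s)=\int_0^hg(x)(\dot x+x)\dd t=\int_0^hxv\dd t>0 .
\end{align}
Therefore $s<h/2$.
\end{proof}

A wave solves the scalar delay equation
\begin{align}\label{scalar}
 \dot x(t)=-x(t)-g(x(t-r)),\qquad r=h-s .
\end{align}
Conversely, by Lemma \ref{lem-rot} with $n=1$, a periodic solution of \eqref{scalar} with $r>0$ never has minimal period $2r$, and it is a wave if its minimal period exceeds $2r$. We use two theorems on such equations.

\begin{proposition}\label{prop-scalar}
\leavevmode
\begin{enumerate}
\item \emph{(Cao \cite{Cao96}.)} Since $g'>0$ and $\gamma$ decreases strictly in $|\xi|$, for each $r>0$ the equation \eqref{scalar} has, up to time shifts, at most one periodic solution whose zeros are more than $r$ apart.
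\item \emph{(L\'opez-Nieto \cite[Theorem 2.2]{LN25}.)} Consider $\dot\xi(t)=rF(\xi(t),\xi(t-1))$ with $F\in C^2$ and $\partial_2F\neq0$, and the set of pairs formed by a segment of a periodic solution and its parameter $r$. Each connected component of this set is swept out by a $C^2$-family of periodic solutions, parametrized by $\max\xi$ in an open interval. The parameter $r$ and the minimal period are $C^2$-functions of $\max\xi$.
\end{enumerate}
\end{proposition}

\begin{lemma}[Curve of waves]\label{lem-branch}
Fix $c$ and assume that a wave exists. Then $c>1$ and, up to time shifts, the waves form one $C^2$-family $(x^A,h(A),s(A))$, parametrized by the amplitude $A\in(0,\bar A)$. The function $h-s$ is strictly increasing and, with $\omega:=\sqrt{c^2-1}$,
\begin{align}\label{hopf-limit}
 h(A)\to\frac\pi\omega,\qquad s(A)\to\frac{\arctan\omega}{\omega},\qquad\text{as }A\to0 .
\end{align}
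\end{lemma}

\begin{proof}
Apply the second part of Proposition \ref{prop-scalar} to $\xi(t)=x(rt)$. The component of a wave consists of waves, because $r\neq0$ and $h\neq r$ along it. By the first part, $r$ is strictly monotone on this component.

Consider an end of the amplitude interval at which $r$ has a finite limit. We have $A\leq c$ and $|\dot x|\leq(1+c)A$, so $2/(1+c)\leq h<2r$ by Lemma \ref{lem-shape}. Along a subsequence, $h$ and $s$ converge and $x^A/A$ converges in $C^1_{\mathrm{loc}}$ to a function with maximum one. If $A$ had a positive limit, then the limit of $x^A$ would be a periodic solution in the same component, although the amplitude interval is open. Thus $A\to0$, and the limit of $x^A/A$ solves \eqref{wave} with $g(\xi)$ replaced by $c\xi$. It is nonnegative on a half period, so its first Fourier coefficient is nonzero. This gives
\begin{align}
 1+i\pi/h=c\,e^{i\pi s/h},\qquad 0\leq s\leq h/2,
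\end{align}
for the limiting values, which proves $c>1$ and \eqref{hopf-limit}.

Since $r$ is positive and monotone, it has a finite limit at one end, and we have shown that this can only be the lower end. Hence $r$ increases to infinity on every component of waves. By Cao's theorem there is only one component.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3}}\label{Sec4}

Let $n\geq3$. We call a function $y$ \emph{antiperiodic} if $y(t+h)=-y(t)$. Integrals without limits are taken over an interval of length $h$. The linearization of \eqref{wave} is
\begin{align}\label{L}
 Ly(t):=\dot y(t)+y(t)-b(t)y(t+s),\qquad b:=g'(u)>0,
\end{align}
and $L\dot x=0$. The following lemma is the core of the article. We postpone its proof to Section \ref{Sec5}.

\begin{lemma}[Transversality]\label{lem-trans}
Consider a wave with $\tau:=h-ns\geq0$. Then every antiperiodic solution of $Ly=0$ is a multiple of $\dot x$. Moreover, there is an antiperiodic function $\psi$ such that $\int\psi Ly=0$ for all antiperiodic $y\in C^1$, and
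\begin{align}\label{trans}
 \int\psi\dot w<0,\qquad \int\psi\,(n\dot x+\tau\dot w)<0 .
\end{align}
\end{lemma}

\begin{corollary}\label{cor-drift}
Under the assumptions of Lemma \ref{lem-trans}, there is a $\Theta>0$ with the following property. If $y\in C^1$ and $\alpha,\beta\in\mathbb R$ satisfy
\begin{align}\label{drift}
 Ly=\alpha\dot w,\qquad y(t+h)=-y(t)+\beta\dot x(t),
\end{align}
then $\beta-n\alpha=\Theta\beta$. If, in addition, $\beta=0$, then $y$ is a multiple of $\dot x$.
\end{corollary}

\begin{proof}
The function $y+\beta t\dot x/h$ is antiperiodic and $L(t\dot x)=\dot x-s\dot w$. Hence $\alpha h\int\psi\dot w+\beta\int\psi(\dot x-s\dot w)=0$. Multiplying by $n$ and using $ns=h-\tau$, we obtain
\begin{align}
 (\beta-n\alpha)\,h\int\psi\dot w=\beta\int\psi\,(n\dot x+\tau\dot w).
\end{align}
This defines $\Theta>0$. If $\beta=0$, then $\alpha=0$ and Lemma \ref{lem-trans} applies to $y$.
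\end{proof}

We also need that an unstable origin attracts no slow solution; compare \cite{MPSm90,ILW24}.

\begin{lemma}\label{lem-repel}
If $c>c_*$, then the $\omega$-limit set of every nonzero slow state is a slow periodic orbit.
\end{lemma}

\begin{proof}
The slow cone is closed and forward invariant. By Proposition \ref{prop-known}, it therefore suffices to show that a slow solution that tends to zero is identically zero.

The curve $n\arg(1+\lambda)+\tau\operatorname{Im}\lambda=\pi$ runs from $i\omega_*$ to infinity in the first quadrant. Along it, $|1+\lambda|e^{\tau\operatorname{Re}\lambda/n}$ goes from $c_*$ to infinity. Choose $\lambda$ on the curve, with $\operatorname{Re}\lambda>0$, where this quantity equals $c$. Then $\mu:=(1+\lambda)/c$ satisfies $\mu^n=-e^{-\lambda\tau}$. The function
\begin{align}
 Z(t):=\sum_{j=1}^n\mu^{j-1}x_j(t)-\int_0^\tau e^{\lambda(\vartheta-\tau)}g(x_n(t-\vartheta))\dd\vartheta
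\end{align}
solves
\begin{align}\label{Zeq}
 \dot Z=\lambda Z+\sum_{j=1}^n\mu^j\bigl(g(x_j)-cx_j\bigr).
\end{align}

Let $\phi:=\arg\mu$. The coefficients in $Z$ have the arguments $0,\phi,\dots,(n-1)\phi$, followed by the interval $[n\phi,\pi]$. For a slow state, some angle $\theta$ in $\{\phi/2,3\phi/2,\dots,(n-\frac32)\phi\}\cup[n\phi,\pi]$ separates the entries of opposite signs. Then all terms of $\operatorname{Im}(e^{-i\theta}Z)$ have the same sign, so $|Z|\geq\sin(\phi/2)|x_j|$ for $j=2,\dots,n$.

Let $\|\cdot\|$ be the supremum norm on $[t,\infty)$, with $t$ large. The identity $g(x_1)=\dot x_2+x_2$ and Landau's inequality $\|\dot x_2\|^2\leq4\|x_2\|\|\ddot x_2\|$ control $x_1$ as well. Thus $\max_j\|x_j\|^2\leq C\|Z\|$, with $C$ independent of $t$. Integrating \eqref{Zeq} from infinity gives $\|Z\|\leq C\max_j\|x_j\|^3$. Since the solution tends to zero, it vanishes for large $t$. As $g$ is injective, it vanishes identically.
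\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm3}]
If $c>c_*$, then Lemma \ref{lem-repel} provides a slow periodic orbit. We may therefore assume that a wave exists. On the curve of Lemma \ref{lem-branch}, define
\begin{align}
 \mathcal T(A):=h(A)-ns(A).
\end{align}

Consider an amplitude with $\mathcal T(A)\geq0$. Differentiating \eqref{wave}, we see that $y=\partial_Ax^A$ satisfies \eqref{drift} with $\alpha=s'$ and $\beta=h'$. Thus $\mathcal T'=\Theta h'$. At a maximum of $x^A$ we have $y=1$ and $\dot x=0$. So $y$ is not a multiple of $\dot x$, and $h'\neq0$. Finally,
\begin{align}
 0\leq n(h-s)'=(n-1)h'+\mathcal T'=(n-1+\Theta)h' .
\end{align}
We have proved that
\begin{align}\label{monotone}
 \mathcal T(A)\geq0\quad\text{implies}\quad \mathcal T'(A)>0\ \text{ and }\ h'(A)>0 .
\end{align}
Once $\mathcal T$ is nonnegative, it is therefore strictly increasing for all larger amplitudes. In particular, it takes each value $\tau\geq0$ at most once. This proves the uniqueness of $\Gamma$. Theorem \ref{thm3} follows from \eqref{rot} and \eqref{monotone}.

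It remains to exclude periodic orbits for $c\leq c_*$. By \eqref{threshold} and \eqref{hopf-limit}, this condition means that
\begin{align}
 \tau\leq\tau_*:=\lim_{A\to0}\mathcal T(A)=\frac{\pi-n\arctan\omega}{\omega}.
\end{align}
If $\tau_*>0$, then \eqref{monotone} gives $kh-ns\geq\mathcal T>\tau_*\geq\tau$ for all waves and all $k\geq1$, which contradicts \eqref{rot}. If $\tau_*=0$, then $\tau=0$ and $c=1/\cos(\pi/n)$. A periodic orbit would have $s=kh/n$ with $k$ odd. The function $v=g(x)$ contains only odd harmonics, and $\cos(lk\pi/n)\leq\cos(\pi/n)$ for odd $l$. Hence $R(s)\leq c^{-1}\int v^2<\int xv$, which contradicts \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The statement on $\omega$-limit sets follows from Lemma \ref{lem-repel} and Theorem \ref{thm1}. On any other periodic orbit, the time derivative is not slow, by Lemma \ref{lem-rot}. Proposition \ref{prop-known} then gives $|\mu_1|\geq|\mu_2|>1$.

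\textit{Step 1: $\Gamma$ is hyperbolic.}
The time derivative $(\dot x_j)$ on $\Gamma$ is slow, so it belongs to $\mathcal G$ and $|\mu_3|<1$. The map $(\mathcal Ry)_j(t):=y_{j-1}(t-s)$ acts on the solutions of the linearized ring. It commutes with the shift by one period and therefore preserves $\mathcal G$. It fixes $(\dot x_j)$, and $(\mathcal R^ny)(t)=-y(t-h)$. Choose $y\in\mathcal G$ independent of $(\dot x_j)$ and write
\begin{align}\label{Ry}
 y_{j-1}(t-s)=\nu y_j(t)+\alpha\dot x_j(t).
\end{align}
The multipliers on $\mathcal G$ are $1$ and $\nu^{-2n}$, so we must exclude $\nu=\pm1$.

The Wronskians $W_j:=\dot y_j\dot x_j-y_j\ddot x_j$ never vanish, because nonzero elements of $\mathcal G$ have only simple zeros. At a maximum of $x_j$ we have $\ddot x_j<0<\dot x_{j+1}$ and
\begin{align}
 W_j=-y_j\ddot x_j,\qquad W_{j+1}=g'(x_j)\,y_j\dot x_{j+1}.
\end{align}
Thus all $W_j$ have the same sign. Since $W_{j-1}(t-s)=\nu W_j(t)$, we obtain $\nu>0$. If $\nu=1$, then $y_n$ satisfies \eqref{drift} with $\beta=n\alpha$. Corollary \ref{cor-drift} gives $\beta=0$ and makes $y_n$ a multiple of $\dot x_n$. This contradicts $W_n\neq0$.

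\textit{Step 2: $\Gamma$ is stable.}
Fix $n$ and $\tau$. Hyperbolic periodic orbits persist under small changes of $c$, with the same $k$ in \eqref{rot}. By uniqueness, $\Gamma$ depends continuously on $c\in(c_*,\infty)$, so its unstable dimension is constant. It suffices to determine it near $c_*$.

The characteristic equation of the origin is $(1+\lambda)^n+c^ne^{-\lambda\tau}=0$. It has no imaginary roots for $0\leq c<c_*$. At $c_*$, it has the simple roots $\pm i\omega_*$, and all other roots have negative real part. The critical root satisfies
\begin{align}
 \operatorname{Re}\lambda'(c_*)=\frac n{c_*}\operatorname{Re}\Bigl(\frac n{1+i\omega_*}+\tau\Bigr)^{-1}>0 .
\end{align}
All components of the critical eigenvector have the same modulus, and $g(\xi)=c(\xi-\xi^3/3)+O(\xi^5)$. On an oscillation of amplitude $\varepsilon$, the resonant cubic terms therefore replace $c$ by $c(1-\varepsilon^2/4)$. To leading order, the radial part of the Hopf normal form is
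\begin{align*}
 \dot\varepsilon=\operatorname{Re}\lambda'(c_*)\,\bigl(c-c_*-c_*\varepsilon^2/4\bigr)\,\varepsilon .
\end{align*}
Hence a stable periodic orbit bifurcates for $c>c_*$. It must be $\Gamma$, since all other periodic orbits are unstable.
\end{proof}

\section{Proof of Lemma \ref{lem-trans}}\label{Sec5}

In the rest of the article, waves are normalized. Applying $L$ to the wave itself yields
\begin{align}\label{q}
 q:=Lx=g(u)-ug'(u)=(1-\gamma(u))\,w .
\end{align}
Thus $\int\psi q=0$ for any $\psi$ that annihilates the range of $L$. We obtain \eqref{trans} by comparing $q$ with multiples of $\dot w$ and $\dot x$. Recall that $\dot w>0$ on $(m-h,m)$ and that $\dot x>0$ on $(m+s-h,m+s)$.

\begin{lemma}\label{lem-ratio}
The ratio $q/\dot w$ is strictly increasing on $(m-h,m)$, and the ratio $q/\dot x$ is strictly increasing on $(m+s-h,m]$. Both vanish at $t=0$.
\end{lemma}

\begin{proof}
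By Lemma \ref{lem-shape}, the functions $\dot w/w$ and $\dot x/w=1-x/w$ are nonincreasing on each side of $0$. On the given intervals they have the sign of $t$. The factor $1-\gamma(u)$ decreases strictly to zero for $t<0$ and increases strictly for $t>0$. The claims follow from \eqref{q}.
\end{proof}

Lemma \ref{lem-ratio} says nothing about $q/\dot x$ on $(m,m+s)$, where the input $w$ is already falling but the output $x$ is still rising. The next two lemmas fill this gap. We prove them in Sections \ref{Sec6} and \ref{Sec7}.

\begin{lemma}[Amplitude bound]\label{lem-amp}
Every wave with $h\geq3s$ satisfies $g(A)\leq2A$.
\end{lemma}

\begin{lemma}[Weighted inequality]\label{lem-weight}
For every wave with $g(A)\leq2A$, there is a $\Lambda>0$ such that
\begin{align}\label{weight}
 \int_{m+s-h}^me^t(q-\Lambda\dot x)\dd t\leq0\qquad\text{and}\qquad q\geq\Lambda\dot x\quad\text{on }[m,m+s].
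\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-trans}]
On antiperiodic functions, $L:C^1\to C^0$ is a compact perturbation of an isomorphism. It has index zero and $L\dot x=0$. Hence the adjoint equation
\begin{align}\label{adjoint}
 \dot\psi(t)=\psi(t)-b(t-s)\psi(t-s)
\end{align}
has nonzero antiperiodic solutions. They annihilate the range of $L$ and form, together with zero, a space of the same dimension as $\ker L$. Let $\psi$ be any of them.

\textit{Step 1: $\psi$ has exactly one zero $z$ in $[0,h)$, and it is simple.}

Let $r=h-s$. The function $\dot x$ is a slow $2h$-periodic solution of $\dot y(t)=-y(t)-b(t)y(t-r)$. By Proposition \ref{prop-known} with $n=1$, the multiplier $1$ is one of the two leading multipliers of this equation. The function $\psi$ solves its formal adjoint, $\dot\psi(t)=\psi(t)+b(t+r)\psi(t+r)$. After time reversal, the adjoint is again of the type in Proposition \ref{prop-known}, and it has the same multipliers \cite[Chapter 8]{HVL93}. Thus $\psi(-t)$ is slow and has simple zeros. Consecutive zeros are at least $r>h/2$ apart, and their number in $[0,h)$ is odd. So there is exactly one.

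We choose the sign of $\psi$ so that $\psi>0$ on $(z,z+h)$ and $\psi<0$ on $(z-h,z)$.

\textit{Step 2: $z\neq0$ and $\int\psi\dot w<0$.}

If $z=m$, then $\psi\dot w<0$ almost everywhere. Otherwise, let $\kappa:=q(z)/\dot w(z)$ and integrate over $(m-h,m)$. By Lemma \ref{lem-ratio}, $q-\kappa\dot w$ changes sign there exactly once, from negative to positive, at the zero of $\psi$. Moreover,
\begin{align}
 \int\psi(q-\kappa\dot w)=-\kappa\int\psi\dot w .
\end{align}
If $0\leq z<m$, then the left side is positive and $\kappa\geq0$. This excludes $\kappa=0$, that is, $z=0$, and proves the inequality. If $m<z<h$, then the left side is negative and $\kappa<0$, with the same conclusion.

Since no nonzero antiperiodic solution of \eqref{adjoint} vanishes at $0$, the kernel of $L$ is one-dimensional. It remains to prove the second inequality in \eqref{trans}. We distinguish three positions of $z$.

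\textit{Step 3: the case $m+s<z<h$.}

Let $\kappa:=q(z)/\dot x(z)<0$. On $(m+s-h,m+s)$, the function $q-\kappa\dot x$ is negative before $z-h$ and positive afterwards. This follows from Lemma \ref{lem-ratio} for $t\leq0$ and from $q>0$ for $t>0$. Hence $-\kappa\int\psi\dot x=\int\psi(q-\kappa\dot x)<0$. Thus $\int\psi\dot x<0$, and Step 2 completes this case.

\textit{Step 4: the case $m<z\leq m+s$.}

Set $\Phi:=\psi\dot w$, an $h$-periodic function. By \eqref{wave} and \eqref{adjoint}, the derivative of $\psi\dot x$ is $\Phi(t)-\Phi(t-s)$. Since $s+\tau/n=h/n$, the derivative of
\begin{align}\label{pairing}
 \sum_{j=0}^{n-1}\Bigl(\psi(t_j)\dot x(t_j)+\int_{t_j}^{t_j+\tau/n}\Phi(\sigma)\dd\sigma\Bigr),\qquad t_j:=t+\frac{jh}n,
\end{align}
telescopes to zero. Therefore \eqref{pairing} equals its mean value, which is $h^{-1}\int\psi(n\dot x+\tau\dot w)$.

We evaluate \eqref{pairing} at $t=z$. Then $\psi(t_0)=0$. The points $t_1,\dots,t_{n-1}$ lie in $(m+s,z+h)$, where $\psi>0>\dot x$. All intervals of integration lie in $[z,z+h-s]\subset[m,m+h]$, where $\psi\geq0\geq\dot w$. So \eqref{pairing} is negative.

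\textit{Step 5: the case $0<z\leq m$.}

Since $h\geq ns\geq3s$, Lemmas \ref{lem-amp} and \ref{lem-weight} apply. Define
\begin{align}
 \kappa:=\min\Bigl\{\Lambda,\frac{q(z)}{\dot x(z)}\Bigr\}>0,\qquad J(t):=\int_{m+s-h}^te^\sigma(q-\kappa\dot x)\dd\sigma .
\end{align}
By Lemma \ref{lem-ratio} and \eqref{weight}, we have $q\geq\kappa\dot x$ on $[z,m+s]$, where $\psi\geq0$.

Next, $J<0$ on $(m+s-h,z)$. If $\kappa=q(z)/\dot x(z)$, then the integrand is negative there. If $\kappa=\Lambda$, then $J$ starts at zero, first decreases, then possibly increases up to $m$, and satisfies $J(m)\leq0$.

Finally, $\Psi(t):=e^{-t}\psi(t)$ has the derivative $-e^{-t}b(t-s)\psi(t-s)$. This is positive on $(z+s-h,z+s)$, which contains $(m+s-h,z)$. Integration by parts gives
\begin{align}
 -\kappa\int\psi\dot x=\int_{m+s-h}^{m+s}\psi(q-\kappa\dot x)\dd t\geq\int_{m+s-h}^z\Psi\dot J\dd t=-\int_{m+s-h}^z\dot\Psi J\dd t>0 .
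\end{align}
Thus $\int\psi\dot x<0$, and Step 2 completes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem-amp}}\label{Sec6}

\begin{proof}
\textit{Step 1: the case $h=3s$.}
Set
\begin{align}
 K:=\frac{g(A)}A,\qquad v:=g(x),\qquad \delta:=v-Kx,\qquad Cv:=v(\cdot+s)+v(\cdot-s).
\end{align}
By \eqref{energy}, $\int v\,Cv=2\int xv$. The operator $C$ multiplies the odd harmonic $e^{il\pi t/h}$ by $1$ if $3\nmid l$, and by $-2$ if $3\mid l$. In the latter case, \eqref{wave} gives $\hat v_l=-(1+il\pi/h)\hat x_l$, so this harmonic contributes a nonpositive amount to $\int xv$. Hence $\int x\,Cv\geq\int xv$ and
\begin{align}\label{ampineq}
 \int\delta\,Cv\leq(2-K)\int xv .
\end{align}

We show that the left side is nonnegative. For $t\in(s,2s)$, the three values $\xi_i:=x(t+is)$, $i=0,1,2$, lie in $(0,A]$. Let $v_i$ and $\delta_i$ be the corresponding values of $v$ and $\delta$. By the concavity of $g$, all $\delta_i$ are nonnegative. Antiperiodicity gives
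\begin{align}\label{three}
 \int\delta\,Cv=\int_s^{2s}\bigl(\delta_0(v_1-v_2)+\delta_1(v_0+v_2)+\delta_2(v_1-v_0)\bigr)\dd t .
\end{align}
Since $x$ has a single maximum, $\xi_1\geq\min\{\xi_0,\xi_2\}$. The integrand is symmetric in the indices $0$ and $2$, so we may assume $\xi_1\geq\xi_2$. Then only its last term can be negative, and only if $\xi_0>\xi_1$. In that case, the concavity of $g(\xi)-K\xi$, which vanishes at $A$, and the bound $v_1\geq K\xi_1\geq v_0\xi_1/A$ yield
\begin{align}
 \delta_2\leq\frac{A}{A-\xi_1}\,\delta_1,\qquad v_0-v_1\leq\frac{A-\xi_1}A\,v_0 .
\end{align}
Thus $\delta_2(v_0-v_1)\leq\delta_1v_0$, and the integrand in \eqref{three} is nonnegative. By \eqref{ampineq}, $K\leq2$.

\textit{Step 2: the general case.}
Suppose that a wave of amplitude $A_0$ has $g(A_0)>2A_0$. Then $c>2$, and $g(A)>2A$ for all $A\in(0,A_0]$. By Step 1, the continuous function $s(A)/h(A)$ of Lemma \ref{lem-branch} omits the value $1/3$ on $(0,A_0]$. Its limit at $A=0$ is $\pi^{-1}\arctan\sqrt{c^2-1}>1/3$. Hence $h(A_0)<3s(A_0)$.
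\end{proof}

\section{Proof of Lemma \ref{lem-weight}}\label{Sec7}

In this section we shift time so that $u$ is maximal at $t=0$. We rescale by the maximum of $w$ and write
\begin{align}
 M:=g(A),\quad Q:=\tanh A,\quad a:=\frac AM\in\Bigl[\frac12,1\Bigr),\quad \rho:=\frac wM,\quad y:=\frac xM,\quad X:=\dot y(0)>0 .
\end{align}
Then $\dot y=\rho-y$ and $|y|\leq a$. On $[0,s]$, the function $\rho$ decreases from $1$ to $a$, and $\dot y(s)=0$. By concavity, $\rho\geq u/A$ wherever $u\geq0$. The function $q$ is a positive multiple of
\begin{align}
 f(\rho):=\frac{E(Q\rho)}{E(Q)},\qquad E(v):=v-(1-v^2)\artanh v=\sum_{l\geq1}\frac{2v^{2l+1}}{4l^2-1}.
\end{align}
It suffices to find $\Lambda>0$ and $\sigma>0$, with $u>0$ on $(-\sigma,0]$, such that
\begin{gather}
 \int_{-\sigma}^0e^t\bigl(f(\rho)-\Lambda\dot y\bigr)\dd t\leq0,\label{H}\\
 f(\rho)\geq\Lambda\dot y\quad\text{on }[0,s].\label{T}
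\end{gather}
Indeed, by Lemma \ref{lem-ratio}, \eqref{H} forces the integrand to be negative on the part of the rise of $x$ before $-\sigma$.

We prepare one lemma on $f$, one for \eqref{T}, and one for \eqref{H}.

\begin{lemma}\label{lem-E}
For $v\in[0,1]$ we have $E(v)\leq f(v)\leq v^3$. Moreover,
\begin{align}
 f(v)&\geq0.753\,(2v-1) &&\text{if }A\leq5/4,\label{E1}\\
 f(v)&\geq1.283\,(v-1/2), &&\label{E2}\\
 f(v)&\geq0.77\,(2v-1) &&\text{if }v\geq0.9,\label{E3}\\
 f(v)&\geq\frac{1+a}2\cdot\frac{v-a}{1-a} &&\text{if }a\geq5/8.\label{E4}
\end{align}
\end{lemma}

\begin{proof}
The series of $E$ has positive coefficients and $E(1)=1$. Thus $E$ is convex, and $\log E$ is a convex function of $\log v$. Consequently, $f(v)$ is nonincreasing in $Q$, with the limits $v^3$ at $Q=0$ and $E(v)$ at $Q=1$.

The nonnegative function $E$ lies above its tangents, whose slopes are $E'(v)=2v\artanh v$. We use four of them, with values rounded to five decimals:
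\begin{center}
\begin{tabular}{c|cccc}
 $v$ & $0.616$ & $0.715$ & $0.855$ & $0.9$\\ \hline
 $E(v)$ & $0.17012$ & $0.27640$ & $0.51220$ & $0.62028$\\
 $E'(v)$ & $0.88523$ & $1.28320$ & $2.17931$ & $2.65000$\\
 zero of the tangent & $0.42383$ & $0.49960$ & $0.61997$ & $0.66593$
\end{tabular}
\end{center}
The first column gives $E(v)\geq0.885\,(v-0.424)$. For $Q=\tanh(5/4)$ we have $Q>0.848$ and $E(Q)<0.498$, which proves \eqref{E1}. The second and fourth columns prove \eqref{E2} and \eqref{E3}. The third gives $E(v)\geq\frac{13}6(v-\frac58)$, which is \eqref{E4} for $a=5/8$.

For general $a\geq5/8$, put $\varepsilon:=1-a\leq3/8$ and $\eta:=1-v$. The right side of \eqref{E4} is $1+\eta/2-\varepsilon/2-\eta/\varepsilon$. If $\eta\geq9/128$, then it increases with $\varepsilon$, and the case $a=5/8$ suffices. If $0<\eta<9/128$, then we bound it by $1+\eta/2-\sqrt{2\eta}$ and use $E(v)\geq1-\eta-\eta\log(2/\eta)$. It remains to check that
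\begin{align*}
 \sqrt\eta\,\Bigl(\frac32+\log\frac2\eta\Bigr)\leq\sqrt2 .
\end{align*}
The left side increases on $(0,9/128]$ and is less than $1.29$ at the right end.
\end{proof}

\begin{lemma}\label{lem-fall}
We have
\begin{align}\label{X}
 X=1-a+\int_0^se^t(\rho-a)\dd t .
\end{align}
If $0\leq t_0<s$ and $\rho_0:=\rho(t_0)$, then
\begin{align}\label{fall}
 \dot y\leq\frac{\rho-a}{\rho_0-a}\,e^{-t_0}(X-1+\rho_0)\qquad\text{on }[t_0,s].
\end{align}
In particular, on $[0,s]$,
\begin{align}\label{fall0}
 \dot y\leq X\,\frac{\rho-a}{1-a}\leq X(2\rho-1).
\end{align}
\end{lemma}

\begin{proof}
The derivative of $e^t\dot y$ is $e^t\dot\rho$. Hence $\dot y(t)=\int_t^se^{t'-t}|\dot\rho(t')|\dd t'$, and integration by parts gives \eqref{X}.

Let $T$ be the inverse function of $\rho$ on $[0,s]$. The same formula shows that $\dot y/(\rho-a)$ is the mean value of
\begin{align}
 \exp\bigl(T(\eta\rho)-T(\rho)\bigr),\qquad a/\rho\leq\eta\leq1 .
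\end{align}
This expression decreases in $\eta$. It is nondecreasing in $\rho$, because $\log\rho$ is concave by Lemma \ref{lem-shape}. Therefore the mean value is nondecreasing in $\rho$, and $\dot y\leq\dot y(t_0)(\rho-a)/(\rho_0-a)$ on $[t_0,s]$. Finally, $e^{t_0}\dot y(t_0)=X-\int_0^{t_0}e^t|\dot\rho|\dd t\leq X-1+\rho_0$.
\end{proof}

For the rise of the input, we use that $\dot u\leq M-u$. Integration gives
\begin{align}\label{rise}
 \frac{u(t)}A\geq1-\frac{1-a}a\,(e^{-t}-1),\qquad t\leq0 .
\end{align}

\begin{lemma}\label{lem-rise}
The inequality \eqref{H} holds, for a suitable $\sigma$, in each of the following cases:
\begin{enumerate}
\item[(a)] $X\leq1/2$ and $\Lambda X=1-X/2$;
\item[(b)] $X\geq3/4$ and $\Lambda X=0.722$;
\item[(c)] $X\geq1.275-1.3\min\{a,5/8\}$ and $\Lambda X=0.752$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Case (a).}
Here $y(0)=1-X>0$. Let $-\sigma$ be the preceding zero of $y$. On $[-\sigma,0]$, define
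\begin{align}
 \xi:=\frac y{1-X}\in[0,1],\qquad U:=-\frac{1-X}2\,\xi(1-\xi).
\end{align}
Since $y/\rho$ is nondecreasing by Lemma \ref{lem-shape}, we have $\xi\leq\rho\leq1$. We claim that
\begin{align}\label{potential}
 \rho^3\leq\Lambda\dot y+\dot U+U=\Bigl(\frac1X-1+\xi\Bigr)(\rho-y)+U .
\end{align}
For fixed $\xi$, the right side is affine in $\rho$, so it is enough to check $\rho=\xi$ and $\rho=1$. There it takes the values
\begin{align*}
 \xi\Bigl(1-\frac{1+X}2(1-\xi)\Bigr)\geq\xi^2\qquad\text{and}\qquad 1+(1-\xi)\Bigl(\frac{1-X}X-1+\frac{1-X}2\,\xi\Bigr)\geq1 .
\end{align*}
Multiply \eqref{potential} by $e^t$ and integrate. Since $U$ vanishes at both ends and $f(\rho)\leq\rho^3$, we obtain \eqref{H}.

\textit{A criterion for cases (b) and (c).}
Let $\sigma>0$ and $0\leq\rho_1\leq1-(e^\sigma-1)(1-a)/a$. We show that \eqref{H} holds if
\begin{align}\label{criterion}
 \Lambda X\geq\frac{1-e^{-\sigma}}\sigma,\qquad\Lambda\leq1+\rho_1+\rho_1^2,\qquad(1+\sigma)\Lambda\leq2+2\rho_1-\rho_1^2 .
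\end{align}
The right side of \eqref{rise} is concave in $t$. Hence, on $[-\sigma,0]$, we have $\rho\geq u/A\geq\rho_1+(1-\rho_1)\zeta$ with $\zeta:=1+t/\sigma\in[0,1]$. Thus
\begin{align*}
 1+\rho+\rho^2\geq1+\rho_1+\rho_1^2+(1+2\rho_1)(1-\rho_1)\zeta\geq\Lambda(1+\sigma\zeta),
\end{align*}
where the last inequality holds at $\zeta=0$ and $\zeta=1$ by \eqref{criterion}. Multiplying by $1-\rho$, we get $f(\rho)+\Lambda(1+\sigma+t)(1-\rho)\leq1$. On the other hand,
\begin{align*}
 e^t\dot y(t)=X-e^t(1-\rho(t))-\int_t^0e^{t'}(1-\rho(t'))\dd t' .
\end{align*}
Therefore the integral in \eqref{H} equals
\begin{align}
 \int_{-\sigma}^0e^t\bigl(f(\rho)+\Lambda(1+\sigma+t)(1-\rho)\bigr)\dd t-\Lambda X\sigma\leq1-e^{-\sigma}-\Lambda X\sigma\leq0 .
\end{align}

\textit{Case (b).}
Take $\sigma=\log2$ and $\rho_1=0$. Then \eqref{criterion} holds, because $1/(2\log2)<0.722$ and $\Lambda<1$.

\textit{Case (c).}
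Let $a':=\min\{a,5/8\}$, and take $\sigma=0.6$ and $\rho_1=1-0.8222\,(1-a')/a'$. We have $e^{0.6}<1.8222$ and $(1-e^{-0.6})/0.6<0.752$. Since $1+\rho_1+\rho_1^2\geq0.96+1.4\rho_1$, it suffices to show that
\begin{align}
 \frac{0.752}{1.275-1.3a'}\leq\min\Bigl\{0.96+1.4\rho_1,\ \frac{2+2\rho_1-\rho_1^2}{1.6}\Bigr\}.
\end{align}
The left side is convex in $a'\in[1/2,5/8]$ and the right side is concave. At $a'=1/2$, the left side is $1.2032$ and the right side exceeds $1.208$. At $a'=5/8$, the left side is less than $1.626$ and the right side exceeds $1.669$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-weight}]
\textit{Step 1: the case $a\geq5/8$.}
By \eqref{E4} and \eqref{fall0}, the inequality \eqref{T} holds whenever $\Lambda X\leq(1+a)/2$. If $X\leq1/2$, then we use Lemma \ref{lem-rise}(a), noting that $1-X/2\leq(1+a)/2$ by \eqref{X}. If $X>1/2$, then we use Lemma \ref{lem-rise}(c).

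From now on, $1/2\leq a\leq5/8$. We need to know that the input cannot fall abruptly after its maximum. Let $p(t):=u(t+s)$, so that $\dot u=-u+g(p)$ and $\dot p\geq-p-M$. Then
\begin{align}\label{accel}
 -\ddot u-\dot u=-g'(p)\dot p\leq\frac{c\,(p+M)}{\cosh^2p}.
\end{align}
If the right side is at most $B$ on $[0,t]$, then $u(0)=A$ and $\dot u(0)=0$ imply
\begin{align}\label{descent}
 A-u(t)\leq B\,(t-1+e^{-t})\leq Bt^2/2 .
\end{align}

\textit{Step 2: the case $A\leq5/4$.}
We have $g(p(0))=A=aM\leq g(aA)$, so $p(0)\leq aA$. Since $2s<h$, the function $p$ decreases on $[0,s]$. Using $c=M/Q$, we may take
\begin{align*}
 B=c\,(aA+M)=(1+a^{-2})\frac{A^2}Q\leq\frac{5A^2}Q\leq7.4A .
\end{align*}
Thus $\rho\geq1-3.7t^2$ on $[0,s]$. As $\rho(s)\leq5/8$, this forces $s>0.3$. By \eqref{X},
\begin{align}
 X\geq1-a+\int_0^{0.3}e^t(1-a-3.7t^2)\dd t\geq1.308-1.35a\geq1.275-1.3a .
\end{align}
Lemma \ref{lem-rise}(c) gives \eqref{H} with $\Lambda X=0.752$. The inequality \eqref{T} follows from \eqref{E1} and \eqref{fall0}.

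\textit{Step 3: if $A\geq5/4$, then $\rho\geq0.9$ on $[0,1/4]$.}
Since $\cosh^2p\geq1+p^2$ and $p\leq Mp^2+1/(4M)$, we may take
\begin{align*}
 B=c\Bigl(M+\frac1{4M}\Bigr)=\frac{M^2+1/4}Q\leq\frac{4.16A^2}{0.848}.
\end{align*}
By \eqref{descent}, $u\geq A-d$ on $[0,1/4]$, where $d:=0.142A^2$.

First let $5/4\leq A\leq2.2$. The inequality $\tanh(A-d)\geq0.9\tanh A$ is equivalent to
\begin{align}
 \frac{\sinh(2A-d)}{\sinh d}\geq19 .
\end{align}
At $A=5/4$, the quotient exceeds $21$. By $\coth\geq1$ and $d\coth d\leq1+d^2/3$, its logarithmic derivative in $A$ is at least $2-0.284A-2/A-0.014A^3$. This function is concave, and it is positive at $5/4$ and at $2.2$. So the quotient increases on the whole interval.

If $2.2\leq A\leq4.5$, then $u\geq A-d>1.5$, by concavity in $A$ and the values at the two ends. If $A\geq4.5$, then $\dot u\geq-u-2A$ gives $u\geq(3e^{-1/4}-2)A>1.5$. In both cases $\rho\geq\tanh1.5>0.9$.

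\textit{Step 4: the case $A\geq5/4$.}
By Step 3, $\rho$ reaches the value $0.9$ at a time $t_0\in[1/4,s)$. The concavity of $\log\rho$ gives $\rho\geq0.9^{4t}$ on $[0,1/4]$. By \eqref{X},
\begin{align}\label{Xlow}
 X\geq1-a+\int_0^{1/4}e^t(0.9^{4t}-a)\dd t\geq1.268-1.285a\geq1.275-1.3a .
\end{align}
For an upper bound, \eqref{rise} gives $\rho\geq2-e^{-t}$ on $[-\log2,0]$. Hence
\begin{align*}
 1-X=y(0)=\tfrac12\,y(-\log2)+\int_{-\log2}^0e^t\rho\dd t\geq-\tfrac5{16}+1-\log2,
\end{align*}
and $X\leq1.01$.

On $[0,t_0]$, the bounds \eqref{E3} and \eqref{fall0} give $f(\rho)\geq0.77\,\dot y/X$. On $[t_0,s]$, we have $(\rho-a)/(0.9-a)\leq(\rho-\frac12)/0.4$, so \eqref{E2} and \eqref{fall} give
\begin{align}
 f(\rho)\geq\frac{1.283\cdot0.4\,e^{1/4}}{X-0.1}\,\dot y\geq\frac{0.658}{X-0.1}\,\dot y .
\end{align}
Thus \eqref{T} holds whenever
\begin{align*}
 \Lambda X\leq\min\Bigl\{0.77,\ \frac{0.658X}{X-0.1}\Bigr\}.
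\end{align*}
If $X\leq3/4$, then this minimum exceeds $0.759$, and Lemma \ref{lem-rise}(c) applies by \eqref{Xlow}. If $3/4\leq X\leq1.01$, then the minimum exceeds $0.73$, and Lemma \ref{lem-rise}(b) applies. In both cases one value of $\Lambda$ satisfies \eqref{H} and \eqref{T}.
\end{proof}

\end{document}
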